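\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[english]{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\rule{2mm}{2mm}$\par\vspace{3mm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
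\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bV}{\mathbf V}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\un}{\mathbf 1}
\newcommand{\Gau}{{\rm Gau}\,\Lambda}
\newcommand{\Amax}{\cA_{\rm max}}
\newcommand{\Pmax}{\fP_{\rm max}}
\newcommand{\ilim}{\varinjlim}

\begin{document}

\title{\bf Solving the Gauss law of QCD\\ on an infinite lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grundling and Rudolph constructed a field C*-algebra for Hamiltonian QCD on an infinite lattice.
They showed that the local physical observables generate a subalgebra $\cR_0$ of the algebra $\cR$ of all
physical observables, and asked whether $\cR$ contains any further, global, observables.
We prove that $\cR=\cR_0$ and compute this algebra. It turns out to retain all static charges,
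which corrects the earlier identification of the local algebras, so we also treat the system
in which these charges vanish. There we show that even the multiplier algebra has trivial centre,
hence global colour charge labels representations but is not a central multiplier.
We then solve the Gauss law on the quasi-local algebra which carries the dynamics. For every
connected compact structure group $G$, the result is isomorphic to the algebra of fields invariant
under the global action of the centre of $G$. If $G$ is semisimple, e.g. $G=SU(3)$, a local unitary
transformation of finite depth decouples the constraints, and the physical observables are
those of an unconstrained lattice system. This fails for every other $G$.
\end{abstract}

\tableofcontents

\section{Introduction}

Hamiltonian lattice QCD~\cite{KS} is a quantum system with constraints, whose physical observables are obtained by
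enforcing a Gauss law at each site. On a finite lattice the outcome is well understood
(cf.~\cite{KR,KR1,JKR}, and also~\cite{SvS,KRS}). One obtains the compact operators on the space of gauge invariant vectors.
If flux is allowed to leave the lattice, then for $G=SU(3)$ there are three superselection sectors, labelled by the
global colour charge, or triality.

For the infinite lattice, Grundling and Rudolph~\cite{GR1} constructed a kinematic algebra $\fA$, took its
crossed product by the local gauge transformations, and applied the T--procedure of Grundling and Hurst~\cite{GH,GL}.
Their main theorem (Theorem~4.20 of~\cite{GR1}) states that the physical algebras of finite regions have an inductive limit
$\cR_0$, which embeds in the physical algebra $\cR$ of the whole system. They left open whether $\cR_0=\cR$,
and how colour charge appears on the infinite lattice. In~\cite{GR2} they obtained dynamics and gauge invariant ground
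states by working in a quasi-local algebra $\Amax$ of multipliers of $\fA$. To our knowledge the two questions have remained open,
and the physical algebra has not been identified in either setting.

Let $G$ be the structure group, $Z$ its centre, and $K$ the compact group of all gauge transformations of the lattice.
Our results are as follows.
\begin{itemize}
\item There are no global observables: $\cR=\cR_0\cong\fA^K+\C\un$ (Theorem~\ref{NoGlobal}).
In particular, the constraints of~\cite{GR1} enforce gauge invariance but do not set the static charges to zero,
contrary to Theorem~4.12 there. The intended algebra is a quotient $\fP$ of $\fA^K$. It arises from the concrete gauge
unitaries, and it has no global observables either.
\item As these algebras are nonunital, a global charge could still occur as a central multiplier, as triality does on a finite lattice.
It does not. The central multipliers of $\fA^K$ are precisely the bounded continuous functions of the static charges, and those of
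$\fP$ are the scalars (Theorem~\ref{Centre}).
\item The physical algebra $\Pmax$ of $\Amax$, which contains the Wilson loops and hadron operators, is isomorphic to the fixed point
algebra $\Amax^Z$ (Theorem~\ref{CentreOnly}).
\item If $Z$ is finite, the Gauss law has a strictly local solution. A unitary circuit of finite depth turns the constraints into those of
isolated finite cubes, so $\Pmax$ is locally isomorphic to an infinite tensor product of type I factors (Theorem~\ref{Decouple}).
Finiteness of $Z$ is necessary, and is equivalent to simplicity of $\Pmax$ (Theorem~\ref{Dichotomy}).
\end{itemize}

The first result needs only an average over $K$. The others rest on a branching rule for the local algebras.
The decomposition of these algebras according to boundary representations is taken from~\cite{KR1,JKR}, and our use
of multiplicity diagrams follows Bratteli~\cite{Br}. The decoupling is a relative of the unitary gauge for Higgs fields~\cite{FS}, and of the
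local transformations by which Zohar and Cirac~\cite{ZC} remove staggered fermions. Bunner and Jones~\cite{BJ} recently showed that anyon chains
factorize locally once infinite dimensional ancillas are added. Here neither Higgs fields nor ancillas are added, since the quarks and gluons of a
cube already supply every representation of its gauge group infinitely often. There is no conflict with the no-go theorems of~\cite{NoGo},
which concern canonical changes of variables in pure gauge theory.

In Sect.~\ref{Fields} we recall the field algebras. In Sect.~\ref{Enforce} we enforce the constraints and prove that $\cR=\cR_0$.
The branching rule is derived in Sect.~\ref{Local}, and applied to superselection operators and colour charge in Sect.~\ref{Super}.
Sect.~\ref{Solve} contains the solution of the Gauss law on $\Amax$. An appendix records an elementary fact on type I factors.
Theorem numbers for~\cite{GR1} refer to its arXiv version.

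\section{The Field Algebras}
\label{Fields}

Throughout, $[\,\cdot\,]$ denotes closed linear span, and we use the following data.
\begin{itemize}
\item The sites are $\Lambda^0=\Z^d$ with $d\geq2$ (in~\cite{GR1}, $d=3$). The set $\Lambda^1$ of nearest neighbour
links $\ell=(x_\ell,y_\ell)$ has a fixed orientation. A {\it region} is a set of sites and links.
\item As in~\cite{GR1}, $G\subset U(\bV)$ is a nontrivial connected compact Lie group, acting on the finite dimensional space $\bV$ of internal
degrees of freedom of the quarks. Its centre $Z$ is finite iff $G$ is semisimple.
\item $K:=G^{\Lambda^0}$ has the product topology, and $\Gau\subset K$ is the dense subgroup of finitely supported maps.
We identify $Z$ with the constant central maps.
\item Fix an odd integer $b\geq\dim G+2$, with $b\geq2|Z|$ if $Z$ is finite. The {\it cells} are the translates by $b\Z^d$ of the cube of $b^d$ sites
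centred at $0$. For a cell $C$, the region $X_C$ consists of $C$ and the links with both ends in $C$. Links between different cells are {\it connecting links}.
\item For $k\geq1$ let $r_k:=kb+(b-1)/2$ and $S_k:=\{x\in\Lambda^0\mid\|x\|_\infty\leq r_k\}$. This is a union of cells, and we put $s_k:=|S_k|$.
Let $L_k$ be the set of links with at least one end in $S_k$, and let $\overline S_k\subset S_{k+1}$ be the set of their endpoints.
Put $X_k:=S_k\cup L_k$ and $K_k:=G^{\overline S_k}$.
\end{itemize}

\subsection{The quasi-local algebra.}

Let $\cH$ be the tensor product of the fermionic Fock space over $\ell^2(\Lambda^0,\bV)$ with $\bigotimes_{\ell\in\Lambda^1}L^2(G)$,
where the reference vector in each factor is the constant function $\psi_0=1$. For a finite region $X$, let $\cA(X)\subset\cB(\cH)$ be the von Neumann algebra
generated by the fermion fields at the sites of $X$ and all bounded operators on its links. Then
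\[
\cA(X)\cong\cB(\cH_X),\qquad\cH_X:=\textstyle\bigwedge\big(\bV^{X\cap\Lambda^0}\big)\otimes L^2\big(G^{X\cap\Lambda^1}\big).
\]
Elements of $\cA(X)$ which are even w.r.t. fermion parity commute with the algebras of regions disjoint from $X$.
Write $\cH_k:=\cH_{X_k}$, $\cH_C:=\cH_{X_C}$ and $\cA_k:=\cA(X_k)$. For $m>k$ we have $\cH_m=\cH_k\otimes\cH_{X_m\backslash X_k}$, and
the inclusion $\cA_k\subset\cA_m$ is $A\mapsto A\otimes\un$. The quasi-local algebra of~\cite{GR2} is the C*-inductive limit $\Amax:=\ilim\cA_k$.

For $\gamma\in K$, let $V^x_\gamma$ be the second quantization of $\gamma(x)$ at the site $x$, and let $V^\ell_\gamma$ act on the link $\ell$ by
$(V_\gamma^\ell\psi)(g)=\psi(\gamma(x_\ell)^{-1}g\gamma(y_\ell))$. These are commuting even unitaries. We write $V^X_\gamma$ for their product over a region $X$,
and $V_\gamma$ for the product over the whole lattice. Then $V$ is a strongly continuous representation of $K$, and $\alpha_\gamma:={\rm Ad}\,V_\gamma$
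acts on $\cA_k$ through $K_k$. Note that $Z$ acts trivially on the links. Define, as weak integrals,
\[
\E(A):=\int_K\alpha_\gamma(A)\,d\gamma,\qquad P_k:=\int_{G^{S_k}}V_\gamma\,d\gamma\in\cA_k .
\]
Thus $P_k$ projects onto the vectors which satisfy the Gauss law in $S_k$. The contraction $\E$ maps $\cA_k$ onto $\cG_k:=\cA_k^K$, hence
$\bigcup_k\cG_k$ is dense in $\Amax^K$.

\subsection{The kinematic algebra.}

For each link, fix an increasing sequence of finite rank projections $E^\ell_n\uparrow\un$, $n\in\N$, on its copy of $L^2(G)$, which commute with
left and right translations and fix $\psi_0$. Put $E_0^\ell:=0$. For $\bn\in\N^{\Lambda^1}$ define the {\it tails}
\[
t_k(\bn):=\prod_{\ell\notin L_k}E^\ell_{n_\ell}\qquad\hbox{(strong limit)}.
\]
They are nonzero gauge invariant projections, and their closed span $\cT_k$ is a commutative C*-algebra. Regarding the compacts $\cK(\cH_k)$ as a subalgebra of $\cA_k$, put
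\[
\fA_k:=[\cK(\cH_k)\,\cT_k]\cong\cK(\cH_k)\otimes\cT_k,\qquad\fA:=\overline{\textstyle\bigcup_k\fA_k}.
\]
The $\fA_k$ increase with $k$, and $\fA$ is the kinematic algebra $\fA_\Lambda$ of~\cite{GR1}, in the faithful representation given in Sect.~3.2 there.
The action of $K$ is pointwise norm continuous on each $\fA_k$, hence on $\fA$. Applying $\E$, we see that $\bigcup_k\fA_k^K$ is dense in $\fA^K$, and
that $\fA^K_k=[\cK(\cH_k)^K\cT_k]$.

The tails and the elements of $\Amax$ are multipliers of $\fA$. If a bounded net $B_i\in\cA_k$ converges strongly to $B$, then $B_iA\to BA$ in norm for every $A\in\fA$.
Likewise $t_k(\bn)A\to A$ as $\bn$ increases in the pointwise order. Both facts are immediate for $A\in\cK(\cH_m)t_m(\bm)$ with $m\geq k$, and these elements are total.
It follows that a nondegenerate representation $\pi$ of $\fA^K$ extends to $\Amax^K$ and to the tails, that it is normal on each $\cG_k$, and that
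\begin{equation}
\label{tails}
\pi(t_k(\bn))\to\un\quad\hbox{strongly as $\bn$ increases.}
\end{equation}
All representations of $\fA^K$ below are nonzero and nondegenerate, and are extended in this way.

\section{Enforcement of the Gauss law constraint.}
\label{Enforce}

\subsection{The T-procedure for compact groups.}

Let $\cF$ be a unital C*-algebra with a constraint set $\cC=\cC^*\subset\cF$, and let $Q\in\cF''$ be the projection onto the joint kernel of $\cC$ in the
universal representation. The Dirac states are the states with $\omega(Q)=1$. The T--procedure produces the following objects
(cf.~\cite{GL}, and Theorems~4.4 and 4.7--4.9 of~\cite{GR1}):
\begin{gather*}
\cN=[\cF\cC]=\{F\in\cF\mid FQ=0\},\qquad\cD=\cN\cap\cN^*=[\cC\cF\cC],\\
\cO=\{F\in\cF\mid FQ=QF\},\qquad\cR=\cO/\cD\cong\cO Q .
\end{gather*}
We denote the factor map by $\xi:\cO\to\cR$.

\begin{Lemma}
\label{Reduce}
\begin{itemize}
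\item[(i)] Let $\cB\subset\cF$ be a C*-subalgebra which commutes with $\cC$, and suppose that $QFQ\in\cB Q$ for all $F$ in a total subset of $\cF$.
Then $\cO=\cB+\cD$, so $\cR\cong\cB/(\cB\cap\cD)$.
\item[(ii)] If $\cC=\{\un-p_k\mid k\in\N\}$ for decreasing nonzero projections $p_k$, then $\|FQ\|=\lim_k\|Fp_k\|$ for all $F\in\cF$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) As $\cB$ commutes with $Q$, we have $\cB\subset\cO$, and $B\mapsto BQ$ is a *-homomorphism. Its range is closed, hence $Q\cF Q\subset\cB Q$.
Given $F\in\cO$, choose $B\in\cB$ with $QFQ=BQ$. Then $(F-B)Q=0=Q(F-B)$, i.e. $F-B\in\cD$.

(ii) Since $Q\leq p_k$, we have $\|FQ\|\leq\|Fp_k\|$. Choose states with $\omega_k(p_k)=1$ and $\omega_k(F^*F)=\|Fp_k\|^2$.
A weak* cluster point of $(\omega_k)$ is a Dirac state, which gives the reverse inequality.
\end{proof}

\begin{Proposition}
\label{Compact}
Let a compact group $H$ act pointwise norm continuously on a unital C*-algebra $\cA$ by $\alpha$, and let $\Gamma\subset H$ be a dense subgroup.
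Let $\cF$ be any C*-algebra generated by $\cA$, with the same identity, and by a unitary representation $u$ of $\Gamma$ which implements $\alpha$.
For the constraints $\cC=u_\Gamma-\un$ we have
\[
\cO=\cA^H+\cD .
\]
If $\cF$ is the full crossed product of $\cA$ by the discrete group $\Gamma$, then $\cA\cap\cD=\{0\}$, and hence $\cR\cong\cA^H$.
\end{Proposition}
\begin{proof}
The elements $Au_\gamma$ are total in $\cF$, and $u_\gamma Q=Q=Qu_\gamma$. Thus $QAu_\gamma Q=QAQ=Q\alpha_h(A)Q$ for all $h\in\Gamma$, and by continuity for all $h\in H$.
Integration over $H$ gives $QAu_\gamma Q=\E(A)Q$, where $\E$ is the average over $H$. So Lemma~\ref{Reduce}(i) applies with $\cB=\cA^H$.

For any state $\omega$ of $\cA$, the state $\omega\circ\E$ is invariant. Its GNS--representation is therefore covariant with an invariant cyclic vector, and
this vector defines a Dirac state of the full crossed product which extends $\omega\circ\E$. If $A\in\cA\cap\cD$, we conclude that $\omega(\E(A^*A))=0$ for all $\omega$.
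As $\E$ is faithful, $A=0$.
\end{proof}

\subsection{Absence of global observables.}

Put $\widetilde\fA:=\fA+\C\un$ and $\widetilde\fA_k:=\fA_k+\C\un$. We consider two field algebras.
\begin{itemize}
\item $\cF_e$ is the full crossed product of $\widetilde\fA$ by the discrete group $\Gau$, and $u_\gamma=U_\gamma$ are its canonical unitaries. This is the system of~\cite{GR1}.
\item $\cF_V:=C^*(\widetilde\fA\cup V_{\Gau})\subset\cB(\cH)$, and $u_\gamma=V_\gamma$.
\end{itemize}
In both cases the constraints are $\cC=u_{\Gau}-\un$. The local systems are $\cF_k:=C^*(\widetilde\fA_k\cup u_{K_k})$ with $\cC_k:=u_{K_k}-\un$, and their
constraint data are denoted by $\cD_k,\,\cO_k,\,\cR_k$. By Theorem~4.20(iii) of~\cite{GR1}, the algebra $\cR_0$ of local physical observables is the closure
of $\xi(\cO\cap\bigcup_k\cF_k)$. It does not depend on the chain of finite regions used, as any two exhausting chains are cofinal in each other.

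\begin{Definition}
The {\bf Gauss ideal} is $\fJ:=\{A\in\fA^K\mid\lim_k\|AP_k\|=0\}$, and $\fP:=\fA^K/\fJ$.
\end{Definition}
Since the $P_k$ commute with $\fA^K$, this is indeed a closed ideal, and it is generated by the sets $\fA^K(\un-P_k)$.
So the representations of $\fP$ are those representations of $\fA^K$ for which $\pi(P_k)=\un$ for all $k$.

\begin{Theorem}
\label{NoGlobal}
\begin{itemize}
\item[(i)] For both $\cF_e$ and $\cF_V$ we have
\[
\cD=\overline{\textstyle\bigcup_k\cD_k},\qquad\cO=\widetilde\fA^K+\cD=\overline{\textstyle\bigcup_k\cO_k},\qquad\cR=\cR_0 .
\]
\item[(ii)] For $\cF_e$ we have $\widetilde\fA\cap\cD=\{0\}$. Moreover $\cR_k\cong\widetilde\fA_k^K$ and $\cR=\ilim\cR_k\cong\fA^K+\C\un$.
\item[(iii)] For $\cF_V$ we have $\fA^K\cap\cD=\fJ$, hence $\cR=\fP+\C\un$.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) The $\cF_k$ increase and have dense union, and $\cC=\bigcup_k\cC_k$. So the first equality follows from $\cD=[\cC\cF\cC]$ and $\cD_k=[\cC_k\cF_k\cC_k]$.
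Proposition~\ref{Compact}, with $(H,\Gamma)=(K,\Gau)$ and with $H=\Gamma=K_k$ respectively, gives
\[
\cO=\widetilde\fA^K+\cD\qquad\hbox{and}\qquad\cO_k=\widetilde\fA_k^K+\cD_k\subset\cO .
\]
As $\bigcup_k\widetilde\fA_k^K$ is dense in $\widetilde\fA^K$, the union of the $\cO_k$ is dense in $\cO$. Applying $\xi$ gives $\cR=\cR_0$.

(ii) The first claim is in Proposition~\ref{Compact}. It shows that both sums in the last display are direct, which gives the others.

(iii) Let $F\in\cF_V$ and $C\in\cC$. Then $FCP_k=0$ for large $k$, so $\|NP_k\|\to0$ for all $N\in\cN$. Thus $\fA^K\cap\cD\subset\fJ$.
Conversely, for $A\in\fA$ the map $\gamma\mapsto AV_\gamma$ is norm continuous on $G^{S_k}$, hence
\[
A(\un-P_k)=\int_{G^{S_k}}A(\un-V_\gamma)\,d\gamma\in\cN .
\]
If $A\in\fJ$ it follows that $AQ=0$. Since $A$ commutes with $Q$, we get $A\in\cD$.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
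\item Part (ii) corrects Theorem~4.12(i) of~\cite{GR1}, and the formulae in Theorems~4.14 and~4.16 derived from it, according to which $\cD$ contains nonzero elements
of the kinematic algebra. The proof there uses that $U_\gamma$ fixes the projection onto the gauge invariant vectors.
This is true where $U_\gamma$ is represented by $V_\gamma$, but not in the crossed product. Concretely, a multiple of the projection onto any irreducible
$K_k$-subspace of $\cH_k$ is an invariant density matrix. It therefore defines a Dirac state of the crossed product, even if it is charged.
We do not use these three theorems.
\item The proof of Theorem~\ref{NoGlobal} works for any compact structure group on any countable locally finite graph.
Proposition~\ref{Compact} also shows that $\cR$ is unchanged if the global gauge transformations are added to the crossed product and to the constraints.
\end{enumerate}

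\subsection{The quasi-local physical algebra.}

On $\Amax$ the gauge action is not pointwise norm continuous. We impose the Gauss law there by the constraints $\un-P_k$, $k\in\N$, and denote the resulting physical algebra by $\Pmax$.

\begin{Proposition}
\label{PmaxLim}
For this system $\cO=\Amax^K+\cD$, and
\[
\Pmax\cong\Amax^K\big/\{A\in\Amax^K\mid\lim_k\|AP_k\|=0\}\cong\ilim\cM_k ,
\]
where $\cM_k:=\cG_kP_k$ and the connecting maps are $A\mapsto AP_{k+1}$.
\end{Proposition}
\begin{proof}
If $A\in\cA_k$, then $P_{k+1}AP_{k+1}=\E(A)P_{k+1}$ because $\overline S_k\subset S_{k+1}$. Hence $QAQ=\E(A)Q$. Now apply both parts of Lemma~\ref{Reduce}.
\end{proof}

In particular, every representation of $\fP$ defines a unital representation of $\Pmax$.

\section{The local observable algebras.}
\label{Local}

For an irreducible representation $\tau=\bigotimes_x\tau_x$ of a finite product of copies of $G$, let $\chi_\tau\in\widehat Z$ be the character by which the
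constant central maps act. Let $\Delta\subset\widehat Z$ be the finite set of characters which occur in $\bigwedge\bV$. It contains the trivial character.
The characters which occur in the Fock space of $n$ sites form the set $\Delta^n$ of all products of $n$ elements of $\Delta$.

\begin{Lemma}
\label{Mult}
Let $(Y^0,Y^1)$ be a finite connected oriented graph with more than $\dim G$ independent cycles, and let $\cX$ be a finite dimensional unitary representation of $G^{Y^0}$.
An irreducible representation $\tau$ of $G^{Y^0}$ occurs in $\cX\otimes L^2(G^{Y^1})$ iff $\chi_\tau$ occurs in $\cX$. In that case its multiplicity is infinite.
\end{Lemma}
\begin{proof}
The multiplicity is the dimension of the space of equivariant $L^2$-maps from $G^{Y^1}$ to $\tau^*\otimes\cX$. As $Z$ acts trivially on $G^{Y^1}$, such maps take
$Z$-invariant values. So the condition is necessary. If it holds, fix a nonzero $Z$-invariant vector $v\in\tau^*\otimes\cX$.

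Let $n=\dim G$. For each element of a basis of the Lie algebra, choose a topological generator of the torus which it generates. This gives $g_1,\ldots,g_n$ generating a
dense subgroup of $G$. For $h\in G$, let $c_h\in G^{Y^1}$ take the value $e$ on a fixed spanning tree, the values $g_1,\ldots,g_n$ on $n$ further edges, and the value $h$ on
the remaining edges, of which there is at least one. If $\gamma\cdot c_h=c_{h'}$, then $\gamma$ is constant and commutes with all $g_j$. Hence $\gamma\in Z$ and $h=h'$.
Thus the $c_h$ lie on distinct orbits, and each has stabilizer $Z$.

Take distinct $h_1,\ldots,h_N\in G$. For each $i$, the formula $\gamma\cdot c_{h_j}\mapsto\delta_{ij}\,\gamma v$ defines a continuous equivariant map on the union of the $N$ orbits.
Extend it continuously to $G^{Y^1}$ and average it over $G^{Y^0}$, which does not change it on these orbits. We obtain $N$ linearly independent continuous equivariant maps.
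They are independent in $L^2$ as Haar measure has full support, and $N$ is arbitrary.
\end{proof}

The graph of a cell has at least $b-1>\dim G$ independent cycles, so the lemma applies to each finite connected subgraph which contains it.
Decompose $\cH_k$ under $K_k$:
\[
\cH_k=\bigoplus_{\rho\in\Sigma_k}\cH_{k,\rho}\otimes\rho,\qquad\cG_k=\prod_{\rho\in\Sigma_k}\cB(\cH_{k,\rho}),
\]
where $\Sigma_k$ is the set of irreducible representations which occur. Let $c_\rho\in\cG_k$ be the central projection of the block $\rho$.
For $m>k$, let $N(\rho,\tau)$ be the multiplicity with which the block $\rho\in\Sigma_k$ is embedded in the block $\tau\in\Sigma_m$. Thus $N(\rho,\tau)\neq0$ iff $c_\rho c_\tau\neq0$.

\begin{Proposition}
\label{Branch}
\begin{itemize}
\item[(i)] $\rho\in\Sigma_k$ iff $\chi_\rho\in\Delta^{s_k}$, and then $\dim\cH_{k,\rho}=\infty$.
\item[(ii)] $N(\rho,\tau)=\infty$ if $\tau_x=\rho_x$ for all $x\in S_k$ and $\chi_\tau\in\chi_\rho\Delta^{s_m-s_k}$. Otherwise $N(\rho,\tau)=0$.
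\item[(iii)] Given $\sigma\in\widehat G^{\Lambda^0}$ and $\chi\in\Delta^{s_k}$, there is a $\rho\in\Sigma_k$ with $\rho=\sigma$ on $S_k$ and $\chi_\rho=\chi$.
\end{itemize}
\end{Proposition}
\begin{proof}
(i) Apply Lemma~\ref{Mult} to the graph $(\overline S_k,L_k)$, with $\cX$ the Fock space of $S_k$.

(ii) The number $N(\rho,\tau)$ is the multiplicity of $\tau$ in $\rho\otimes\cH_{X_m\backslash X_k}$. As $G^{S_k}$ acts trivially on the second factor, it vanishes unless
$\tau=\rho$ on $S_k$. In that case cancel these common factors. The graph $(\overline S_m\backslash S_k,\,L_m\backslash L_k)$ contains a cell, and it is connected since $d\geq2$.
Apply Lemma~\ref{Mult} to it, taking for $\cX$ the tensor product of the remaining factors of $\rho$ with the Fock space of $S_m\backslash S_k$.

(iii) By Frobenius reciprocity, every character of $Z$ is the central character of an irreducible representation of $G$. So we can adjust $\chi_\rho$ at a site of $\overline S_k\backslash S_k$.
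\end{proof}

The local physical algebras of the system $\cF_e$ are therefore
\[
\cR_k\cong\Big(\bigoplus_{\rho\in\Sigma_k}\cK(\cH_{k,\rho})\Big)\otimes\cT_k+\C\un .
\]
Moreover, $\cM_k$ is the product of the blocks of $\cG_k$ indexed by the set $\Sigma_k^0$ of those $\rho\in\Sigma_k$ which are trivial on $S_k$.
By (ii) and (iii), the maps $\cM_k\to\cM_{k+1}$ are injective.

\section{Superselection operators and colour charge.}
\label{Super}

For $\sigma\in\widehat G^{\Lambda^0}$, let $P_k(\sigma)$ be the sum of those $c_\rho$, $\rho\in\Sigma_k$, with $\rho=\sigma$ on $S_k$. It is an isotypic projection for the restriction of $V$ to
$G^{S_k}$, so it commutes with $\fA^K$. By normality, an irreducible representation $\pi$ of $\fA^K$ determines a unique $\sigma=\sigma(\pi)$ such that $\pi(P_k(\sigma))=\un$ for all $k$.
We call it the {\bf static charge} of $\pi$. The irreducible representations of $\fP$ are those whose static charge is the trivial one, denoted by $1$.

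\subsection{Pure states from chains of projections.}

\begin{Definition}
A minimal projection $p$ of $\cG_k$ is {\bf sharp} if for each $\ell\in L_k$ there is an $n_\ell$ with $p\leq E^\ell_{n_\ell}-E^\ell_{n_\ell-1}$.
A {\bf chain} is a decreasing sequence of sharp projections $p_k\in\cG_k$.
\end{Definition}
Every projection in $\cG_k$ which commutes with all $E^\ell_n$, $\ell\in L_k$, is an orthogonal sum of sharp ones.
A chain determines a single $\bn\in\N^{\Lambda^1}$, and hence decreasing nonzero projections
\[
q_k:=p_kt_k(\bn)\in\fA_k^K .
\]
These excise a pure state, in the sense of~\cite{AAP}:

\begin{Lemma}
\label{Chain}
Given a chain, there is a unique state $\omega$ of $\fA^K$ with $\omega(q_k)=1$ for all $k$, and it is pure. Any sequence of states with $\omega_k(q_k)=1$ converges weak* to $\omega$.
\end{Lemma}
\begin{proof}
The elements $A=Bt_j(\bm)$ with $B\in\cK(\cH_j)^K$ are total in $\fA^K$. If $\bm\geq\bn$ outside $L_j$, then $t_j(\bm)q_k=q_k$ for $k\geq j$. In this case
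$q_kAq_k=\lambda q_k$, where $p_jBp_j=\lambda p_j$. Otherwise $m_\ell<n_\ell$ for some $\ell\notin L_j$, and then $Aq_k=0$ as soon as $\ell\in L_k$.
So $\omega_k(A)$ is eventually constant, with a value which does not depend on the choice of the $\omega_k$. This gives convergence and uniqueness.
The state is pure because the conditions $\omega(q_k)=1$ define a face of the state space.
\end{proof}

Let $\sigma\in\widehat G^{\Lambda^0}$ and $w:\Lambda^0\to\Delta$. By Proposition~\ref{Branch}(iii), choose $\rho_k\in\Sigma_k$ with
\[
\rho_k=\sigma\ \hbox{ on }S_k\qquad\hbox{and}\qquad\chi_{\rho_k}=\prod_{x\in S_k}w(x).
\]
Then $N(\rho_k,\rho_{k+1})\neq0$, so $p\,c_{\rho_{k+1}}\neq0$ for each sharp $p\leq c_{\rho_k}$. By induction there is a chain with $p_k\leq c_{\rho_k}$.
Let $\pi_{\sigma,w}$ be the GNS--representation of its pure state, with cyclic vector $\Omega$. It has static charge $\sigma$.

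\begin{Lemma}
\label{Blocks}
For $\rho\in\Sigma_k$, we have $\pi_{\sigma,w}(c_\rho)\neq0$ iff $N(\rho,\rho_m)\neq0$ for some $m>k$.
\end{Lemma}
\begin{proof}
Write $\pi=\pi_{\sigma,w}$. As $\pi(c_{\rho_m})\Omega=\Omega$, the normal representation $\pi$ is faithful on the block $\rho_m$. So $c_\rho c_{\rho_m}\neq0$ implies that $\pi(c_\rho)\neq0$.
Since $c_{\rho_m}$ commutes with $\fA^K_m$, we also have
\begin{equation}
\label{range}
\pi(c_{\rho_m})\pi(A)\Omega=\pi(A)\Omega\qquad\hbox{for all }A\in\fA_m^K .
\end{equation}
If $c_\rho c_{\rho_m}=0$ for all $m>k$, then $\pi(c_\rho)$ vanishes on these vectors, which are dense.
\end{proof}

Fix a $w$ which takes each value in $\Delta$ infinitely often, and write $\pi_\sigma:=\pi_{\sigma,w}$. Any list of $s_k$ elements of $\Delta$ then occurs among the values of $w$ at distinct sites of $S_m$,
for $m$ large. So Proposition~\ref{Branch} and Lemma~\ref{Blocks} show that
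\begin{equation}
\label{generic}
\pi_\sigma\ \hbox{ is faithful on }\ \cG_kP_k(\sigma)\ \hbox{ for every }k.
\end{equation}

\subsection{Comparison of representations.}

We want to approximate one state from within two given representations. The difficulty is that the tails depend on infinitely many links.
We gain control of them by exciting the links, one shell at a time, with Wilson loops.

\begin{Lemma}
\label{Raise}
Let $\pi$ be a representation of $\fA^K$, let $p\in\cG_k$ be a projection with $\pi(p)\neq0$, and let $\bm\in\N^{\Lambda^1}$. Then
\[
\pi\Big(p\prod_{\ell\in L_{k+1}\backslash L_k}(\un-E^\ell_{m_\ell})\Big)\neq0 .
\]
\end{Lemma}
\begin{proof}
Let $W$ be the sum of the functions ${\rm Re\,Tr}_{\bV}({\rm holonomy})$ over all plaquettes whose vertices lie in $S_{k+2}\backslash S_k$.
The unitaries $e^{itW}$ belong to $\cG_{k+2}$ and commute with $p$.

Each $\ell\in L_{k+1}\backslash L_k$ lies on such a plaquette. Indeed, if a coordinate transverse to $\ell$ exceeds $r_k$ in modulus, translate $\ell$ outwards in that direction.
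Otherwise the coordinate along $\ell$ does so at both ends, and any transverse translation will do.
Write $W=W(g,y)$, where $g$ is the variable of $\ell$ and $y$ collects the other variables of $L_{k+2}$. When all of the latter equal $e$, the function $W$ is a positive multiple of
${\rm Re\,Tr}\,g$ plus a constant, so it is not constant in $g$. As $W$ is real analytic and $G$ is connected, $W(\cdot,y)$ is nonconstant for almost all $y$.
For these $y$ its critical set is null, so it maps Haar measure to an absolutely continuous measure on $\R$. By the Riemann--Lebesgue lemma,
\[
\int_G\overline{\varphi(g)}\,e^{itW(g,y)}\psi(g,y)\,dg\longrightarrow0\qquad(t\to\infty)
\]
for almost all $y$, whenever $\varphi\in L^2(G)$ and $\psi\in L^2(G^{L_{k+2}})$. By dominated convergence this also holds in $L^2$ w.r.t. $y$. As $E^\ell_{m_\ell}$ has finite rank on $L^2(G)$,
we conclude that $E^\ell_{m_\ell}e^{itW}\to0$ strongly in $\cG_{k+2}$, and hence also in the representation $\pi$.

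Now take a unit vector $\eta$ in the range of $\pi(p)$. The unit vectors $\pi(e^{itW})\eta$ lie in the same range, and each of the finitely many projections $\pi(E^\ell_{m_\ell})$ annihilates them in the limit.
\end{proof}

\begin{Proposition}
\label{Compare}
Let $\pi,\pi_1,\pi_2,\ldots$ be representations of $\fA^K$ such that for each $k$ and each projection $p\in\cG_k$, $\pi(p)\neq0$ implies $\pi_k(p)\neq0$.
Then there are vector states $\omega_k$ of $\pi$ and $\omega_k'$ of $\pi_k$ such that both sequences converge weak* to the same state $\omega$.
\end{Proposition}
\begin{proof}
We construct a chain with $\pi(p_k)\neq0$, together with an increasing sequence $\bm^k\in\N^{\Lambda^1}$. By normality there is a sharp $p_1$ with $\pi(p_1)\neq0$.
Given $p_k$, we also have $\pi_k(p_k)\neq0$. By (\ref{tails}) we can choose $\bm^k$, dominating the earlier choices, so that $p_kt_k(\bm^k)$ is nonzero in both $\pi$ and $\pi_k$.
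By Lemma~\ref{Raise} and normality there is a sharp projection
\[
p_{k+1}\leq p_k\prod_{\ell\in L_{k+1}\backslash L_k}(\un-E^\ell_{m^k_\ell})\qquad\hbox{with}\qquad\pi(p_{k+1})\neq0 .
\]
The sequence $\bn$ of this chain satisfies $n_\ell>m^j_\ell\geq m_\ell^k$ whenever $j\geq k$ and $\ell\in L_{j+1}\backslash L_j$. Hence $q_k\geq p_kt_k(\bm^k)$, so $q_k$ is nonzero in both $\pi$ and $\pi_k$.
Choose unit vectors in the ranges of $\pi(q_k)$ and $\pi_k(q_k)$, and apply Lemma~\ref{Chain}.
\end{proof}

\subsection{The central multipliers.}

Give $\widehat G^{\Lambda^0}$ the product of the discrete topologies.

\begin{Theorem}
\label{Centre}
\begin{itemize}
\item[(i)] The centre of $M(\fA^K)$ is isomorphic to $C_b(\widehat G^{\Lambda^0})$. The multiplier corresponding to $f$ acts in an irreducible representation $\pi$ as the scalar $f(\sigma(\pi))$.
\item[(ii)] The centre of $M(\fP)$ is $\C\un$.
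\end{itemize}
\end{Theorem}
\begin{proof}
(i) The map $\pi\mapsto\sigma(\pi)$ on the spectrum of $\fA^K$ is surjective. It is continuous, because $\sigma(\pi)=\sigma$ on $S_k$ iff $\pi$ is nonzero on the ideal $P_k(\sigma)\fA^K$.
The Dauns--Hofmann theorem (cf.~\cite{Ped}, Sect.~4.4) identifies the central multipliers with the bounded continuous functions on the spectrum. So $C_b(\widehat G^{\Lambda^0})$ embeds in the centre as stated.

Conversely, let $T$ be a central multiplier, and define the bounded function $f(\sigma):=\pi_\sigma(T)\in\C$. Let $\pi$ be irreducible with static charge $\sigma$, and
let $\sigma^k\in\widehat G^{\Lambda^0}$ agree with $\sigma$ on $S_k$. By (\ref{generic}), Proposition~\ref{Compare} applies with $\pi_k=\pi_{\sigma^k}$. Choose $A\in\fA^K$ with $\omega(A)\neq0$. Then
\[
\lim_kf(\sigma^k)\,\omega_k'(A)=\lim_k\omega_k'(TA)=\omega(TA)=\lim_k\omega_k(TA)=\pi(T)\,\omega(A),
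\]
so $f(\sigma^k)\to\pi(T)$. The constant sequence $\sigma^k=\sigma$ gives $\pi(T)=f(\sigma(\pi))$. Then $f(\sigma^k)\to f(\sigma)$ for all such sequences, which means that $f$ is continuous.

(ii) Let $T$ be a central multiplier of $\fP$, and use the same argument with $\sigma^k=\sigma=1$. All the states involved vanish on $\fJ$, so they are states of $\fP$.
Thus $T$ takes the same value in all irreducible representations of $\fP$, and is a scalar.
\end{proof}

For $z\in Z$, the colour charge in $S_k$ is
\[
\Phi_k(z):=\prod_{x\in S_k}V^x_z=\sum_{\rho\in\Sigma_k}\chi_\rho(z)\,c_\rho\in\cG_k .
\]
The Gauss law for the transformation which equals $z$ on $S_k$ and $e$ elsewhere identifies it with the flux through the links leaving $S_k$. For $G=SU(3)$ it is the triality of~\cite{KR,KR1}.

\begin{Corollary}
For each $\chi\in\bigcup_n\Delta^n$ there is an irreducible representation of $\fP$ in which $\Phi_k(z)\to\chi(z)\un$ strongly for all $z\in Z$.
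These representations are pairwise inequivalent, but no central multiplier of $\fP$ distinguishes them.
\end{Corollary}
\begin{proof}
Take $\pi_{1,w}$, where $w$ is trivial outside a finite set and $\prod_xw(x)=\chi$. The convergence follows from (\ref{range}), and its limit is an invariant of unitary equivalence.
The last claim is Theorem~\ref{Centre}(ii).
\end{proof}

\section{Solving the Gauss law on the quasi-local algebra.}
\label{Solve}

\subsection{Reduction to the centre of the structure group.}

\begin{Theorem}
\label{CentreOnly}
For every $G$ as above, $\Pmax\cong\Amax^Z$. The isomorphism maps $\cM_k$ normally into $\cA_k^Z$, and its inverse maps $\cA_k^Z$ normally into $\cM_{k+1}$.
\end{Theorem}
\begin{proof}
Averaging over $Z$ shows that $\Amax^Z=\ilim\cA_k^Z$. The algebra $\cA_k^Z$ is a product of type ${\rm I}_\infty$ factors, one for each $\chi\in\Delta^{s_k}$.
In $\cA_k^Z\subset\cA_{k+1}^Z$, the block $\chi$ is embedded in the block $\chi'$ with multiplicity $\infty$ if $\chi'\in\chi\Delta^{s_{k+1}-s_k}$, and with multiplicity $0$ otherwise.
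For $\rho\in\Sigma_k^0$, $\chi\in\Delta^{s_k}$ and $\tau\in\Sigma^0_{k+1}$, define
\[
A_k(\rho,\chi):=\begin{cases}\infty&\hbox{if }\chi=\chi_\rho\\0&\hbox{otherwise,}\end{cases}\qquad
B_k(\chi,\tau):=\begin{cases}\infty&\hbox{if }\chi_\tau\in\chi\Delta^{s_{k+1}-s_k}\\0&\hbox{otherwise.}\end{cases}
\]
By Proposition~\ref{Branch}, neither matrix has a zero column, $A_kB_k$ is the multiplicity matrix of $\cM_k\to\cM_{k+1}$, and $B_kA_{k+1}$ is that of $\cA_k^Z\subset\cA^Z_{k+1}$.

By Lemma~\ref{TypeI} there are unital normal homomorphisms $\varphi_k:\cM_k\to\cA_k^Z$ and $\psi_k:\cA_k^Z\to\cM_{k+1}$ with matrices $A_k$ and $B_k$.
By the same lemma we can modify $\psi_1,\varphi_2,\psi_2,\ldots$ in turn by inner automorphisms of their targets, so that $\psi_k\circ\varphi_k$ and $\varphi_{k+1}\circ\psi_k$ are the connecting maps
of the two inductive systems. They then define mutually inverse homomorphisms of the limits.
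\end{proof}

\subsection{Local decoupling of the constraints.}

For a cell $C$, the unitaries $V_\gamma^C:=V^{X_C}_\gamma$ are the gauge transformations of the isolated finite lattice $X_C$. Let $P^C\in\cA(X_C)$ be the projection onto their
invariant subspace $\cH_C^G$, which is infinite dimensional by Lemma~\ref{Mult}.

Consider the unconstrained lattice system which has the Hilbert space $\cH_C^G$, graded by fermion parity, at each cell, and $L^2(G)$ on each connecting link. Its local algebras are
\[
\cA^{\rm free}(Y):=P^Y\cA(Y)P^Y,\qquad P^Y:=\prod_{X_C\subset Y}P^C,
\]
where $Y$ is a finite union of regions $X_C$ and connecting links, and the embedding for $Y\subset Y'$ is $A\mapsto AP^{Y'}$. Their inductive limit $\cA^{\rm free}$ is
the graded infinite tensor product of the factors $\cB(\cH_C^G)$ and $\cB(L^2(G))$.

\begin{Theorem}
\label{Decouple}
Let $G$ be semisimple.
\begin{itemize}
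\item[(i)] There is an automorphism $\Theta$ of $\Amax$ such that
\[
\Theta(V_\gamma)=\prod_CV_\gamma^C\qquad\hbox{for all }\gamma\in\Gau .
\]
It is a product of $2d$ layers, each of which is a conjugation by even unitaries localized in disjoint pairs of adjacent cells.
\item[(ii)] $\Theta$ induces an isomorphism $\Pmax\cong\cA^{\rm free}$ of finite range. That is, for some $r$ depending only on $d$ and $b$, it maps $\xi(\cA(X)^K)$ into $\cA^{\rm free}(Y)$ with $Y$
within distance $r$ of $X$, and its inverse has the analogous property.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) Let $C,C'$ be adjacent cells, let $J$ be the set of links joining them, and put $X=X_C\cup X_{C'}\cup J$. We claim that there is an even unitary $T\in\cA(X)$ with
\begin{equation}
\label{gate}
TV^X_\gamma T^*=V_\gamma^CV_\gamma^{C'}\qquad\hbox{for all }\gamma\in G^C\times G^{C'} .
\end{equation}
Both $V^X$ and $V^CV^{C'}$ act on the separable space $\cH_C\otimes\cH_{C'}\otimes L^2(G^J)$, and both contain $\cH_C\otimes\cH_{C'}$ as a graded subrepresentation, via the constant function on $G^J$.

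Let $\widetilde Z\subset U(\bV)$ be the finite abelian group generated by $Z$ and $-\un$. It acts faithfully on $\bV$, so the characters occurring in $\bigwedge\bV$ generate its dual group.
They include the trivial character, hence the sets of their $n$-fold products increase strictly with $n$ until they fill the dual group.
As $|C|\geq b\geq|\widetilde Z|$, every character of $\widetilde Z$ occurs in the Fock space of $C$. On this space $-\un$ acts as the fermion parity.

Suppose that $-\un\notin G$. Then $\widetilde Z=Z\times\{\pm\un\}$, so every character of $Z$ occurs in both the even and the odd part of this Fock space.
By Lemma~\ref{Mult}, every irreducible representation of $G^C$ occurs infinitely often in both parts of $\cH_C$, and likewise for $C'$.
So for each of $V^X$ and $V^CV^{C'}$, both the even and the odd part contain every irreducible representation of $G^C\times G^{C'}$ with countably infinite multiplicity.
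The direct sum of an equivalence of the even parts and an equivalence of the odd parts is the required $T$.

Suppose that $-\un\in G$. Then $\widetilde Z=Z$, and the same count, without the grading, gives a unitary $T$ satisfying (\ref{gate}). For the constant map $\gamma=-\un$, both
$V_\gamma^X$ and $V_\gamma^CV_\gamma^{C'}$ equal the fermion parity of $X$, so $T$ is automatically even. This proves the claim.

Now let $\gamma\in\Gau$, and let $Y$ be any region containing $X$. Then $V_\gamma^Y$ is a finite product, and $T$ commutes with $V_\gamma^{Y\backslash X}$. So (\ref{gate}) gives
\[
TV_\gamma^YT^*=V_\gamma^{Y\backslash J}.
\]
Label the cells by $\Z^d$, and sort the adjacent pairs into $2d$ classes according to their direction and the parity of their position in that direction. The pairs in one class are disjoint.
Their unitaries $T$ therefore commute, and only finitely many of them fail to commute with a given local algebra. So conjugation by all of them defines an automorphism of $\Amax$.
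Let $\Theta$ be the product of these $2d$ automorphisms. Applied to $V_\gamma$, it removes each set $J$ exactly once, and leaves $\prod_CV_\gamma^C$.

(ii) On each local algebra, $\Theta$ and $\Theta^{-1}$ are conjugations by local unitaries, and they enlarge regions by a bounded distance. In particular $\Theta$ is locally normal, so
integrating (i) over $G^{S_k}$ gives $\Theta(P_k)=P^{X_k}$. Thus $\Theta$ identifies $\Pmax$ with the physical algebra for the constraints $\un-P^{X_k}$. Let $Q'$ be the projection of this system.

Every element of $\cA^{\rm free}(Y)\subset\Amax$ commutes with all $V_\gamma^C$ and all $P^C$. For $X_C\subset Y$ this holds because it absorbs them, and for the other cells because they are even and localized outside $Y$.
Moreover $Q'AQ'=P^YAP^YQ'$ for $A\in\cA(Y)$. By Lemma~\ref{Reduce}(i), the physical algebra is the closure of $\bigcup_Y\cA^{\rm free}(Y)Q'$. By Lemma~\ref{Reduce}(ii),
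$\|AQ'\|=\lim_k\|AP^{X_k}\|=\|A\|$ for $A\in\cA^{\rm free}(Y)$. So this closure is $\cA^{\rm free}$.

Finally, if $A\in\cA(X)^K$, then $\Theta(A)\in\cA(Y)$ for some $Y$ within a bounded distance of $X$, and the image of $\xi(A)$ is $P^Y\Theta(A)P^Y$.
Conversely, if $B\in\cA^{\rm free}(Y)$, then $\Theta^{-1}(B)$ is localized within a bounded distance of $Y$. It commutes with $V_{\Gau}$ by (i), hence with $V_K$ by strong continuity.
\end{proof}

Each term of the Kogut--Susskind Hamiltonian is gauge invariant, and is affiliated with the algebra of a plaquette or of a link together with its ends.
By (ii), these terms become interactions of bounded range in the unconstrained system.

\subsection{Necessity of a finite centre.}

\begin{Theorem}
\label{Dichotomy}
The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is semisimple;
\item[(ii)] $\Pmax\cong\cA^{\rm free}$;
\item[(iii)] $\Pmax\cong\Amax$;
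\item[(iv)] $\Pmax$ is simple;
\item[(v)] $\fP$ is not the sum of two proper closed ideals.
\end{itemize}
\end{Theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{Decouple}.

(ii)$\Rightarrow$(iii). Both $\cA^{\rm free}$ and $\Amax$ are limits of sequences of type ${\rm I}_\infty$ factors on separable spaces, with unital normal embeddings of infinite multiplicity.
By Lemma~\ref{TypeI}, any two such sequences are isomorphic.

(iii)$\Rightarrow$(iv). A nonzero closed ideal of $\Amax$ contains a nonzero element of some $\cA_k$. This element is noncompact in $\cA_{k+1}=\cB(\cH_{k+1})$, so the ideal contains $\un$.

(iv)$\Rightarrow$(v). Given two proper closed ideals of $\fP$, choose representations $\pi$ and $\pi'$ of $\fP$ which vanish on the first and the second respectively. Both define faithful representations of $\Pmax$.
So Proposition~\ref{Compare} applies with $\pi_k=\pi'$, and gives a state of $\fP$ which vanishes on both ideals.

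(v)$\Rightarrow$(i). Suppose that $Z$ is infinite, and choose $Y\neq0$ in its Lie algebra. Define a homomorphism $h:\widehat Z\to\R$ by $\chi(\exp tY)=e^{ith(\chi)}$.
It is not constant on $\Delta$, as $G$ acts faithfully on $\bV$ and $\Delta$ contains the trivial character. Let $w_+$ and $w_-$ be elements of $\Delta$ at which $h$ is maximal and minimal respectively.
Regard them as constant maps on $\Lambda^0$, and put $\pi_\pm:=\pi_{1,w_\pm}$.

If $\rho\in\Sigma_1$ and $\pi_\pm(c_\rho)\neq0$, then by Lemma~\ref{Blocks} we have $w_\pm^{s_m}\in\chi_\rho\Delta^{s_m-s_1}$ for some $m$. Since $\chi_\rho\in\Delta^{s_1}$, extremality forces
$h(\chi_\rho)=s_1h(w_\pm)$. Let $c$ be the sum of all $c_\rho$, $\rho\in\Sigma_1$, with $h(\chi_\rho)=s_1h(w_+)$. Then $\pi_+(c)=\un$ and $\pi_-(c)=0$.
The identity $A=A(\un-c)+Ac$ now shows that $\fP$ is the sum of the kernels of $\pi_+$ and $\pi_-$.
\end{proof}

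\section{Conclusion.}

The physical algebra of~\cite{GR1} is generated by its local observables, and the only central multipliers of its nonunital part $\fA^K$ are the functions of the static charges.
Once these charges are set to zero, none remain but the scalars. On the quasi-local algebra the Gauss law amounts to invariance under the global centre.
For semisimple groups, and only for them, it can be removed by a local change of variables.

Two limitations should be noted. First, we have not determined the whole ideal lattice of $\fP$, which involves the choice of the projections $E^\ell_n$, and we do not claim that $\Theta$ preserves $\fA$.
Second, the unitaries in (\ref{gate}) come from a count of multiplicities. Explicit choices with good regularity properties would be needed before the unconstrained system could be used to study the spectrum of the Hamiltonian.

\appendix
\section{Homomorphisms of products of type I factors.}

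Let $\cM=\prod_i\cB(\cH_i)$ and $\cM'=\prod_j\cB(\cH_j')$ be countable products, where all the Hilbert spaces are separable and infinite dimensional.
The {\it multiplicity matrix} of a unital normal *-homomorphism $\cM\to\cM'$ has as its $(i,j)$ entry the multiplicity of $\cH_i$ in the resulting representation of $\cM$ on $\cH'_j$.

\begin{Lemma}
\label{TypeI}
Every matrix with entries in $\{0,1,\ldots,\infty\}$ and no zero column is a multiplicity matrix. Two unital normal *-homomorphisms with the same matrix differ by an inner automorphism of $\cM'$.
Composition corresponds to the matrix product, with $0\cdot\infty=0$.
\end{Lemma}
\begin{proof}
A unital normal representation of $\cM$ is a direct sum of multiples of the $\cH_i$, and the multiplicities determine it up to unitary equivalence.
Any nonzero countable sum of this kind is separable and infinite dimensional, so it can be realized on $\cH_j'$. Apply this for each $j$.
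\end{proof}

\end{document}
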